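\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Rel}{\operatorname{Rel}}

\begin{document}

\title{Two Topologies on the Rationals and\\ Independence over Constructive ZF}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Constructive set theory has two standard substitutes for Power Set. Myhill's Exponentiation \cite{my} says that the functions from one set to another form a set. Aczel's Subset Collection \cite{ac}, an axiom of CZF, lies between Power Set and Exponentiation. Classically all three are equivalent. Lubarsky \cite{L1} proved that intuitionistically no two of them are, even with full Separation. Working in ZF, he gave a model in which Subset Collection is true and Power Set false, and another in which Exponentiation is true and Subset Collection false. We give a short proof of both theorems, with the same metatheory and again with full Separation.

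The first model of \cite{L1} is a Kripke model on the class of ordinals in which every set is eventually constant. The second is much harder. It needs a generic extension of the universe, a language of terms, a translation of formulas to obtain Separation, and a Skolem hull argument to obtain Exponentiation. Lubarsky and Rathjen \cite{LR} later found another model for the second theorem, in which even the Dedekind reals are not a set, and Lubarsky \cite{L3} extended their method to arbitrary spaces under the name of \emph{settling}. In that semantics a term has two kinds of members, and the forcing clauses for $=$, $\rightarrow$ and $\forall$ each have a second part, which must be carried through the proofs of soundness and of the axioms. There are also realizability proofs of the first theorem \cite{L2,St}.

We use ordinary topological semantics, unmodified, over the set $\Q$ of rationals. The only departure from the usual construction is that terms must be constant on some final segment of $\Q$. Stretching that segment gives Separation and Collection together (Lemma~\ref{settle}). The two theorems then come from two topologies: that of the upward closed sets (Section 2) and that of the cofinite sets (Section 3). Section 4 recovers the further observation of \cite{L1} that Reflection can fail.

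Several ideas are taken from \cite{L1}: making sets eventually constant, freezing a total relation to prove Subset Collection, and defeating a proposed power set or full set with an object that is still varying after that set has stopped. The semantics is Grayson's \cite{Gr}. The use of automorphisms is the symmetry lemma familiar from permutation models and symmetric extensions \cite{Je}; for such methods in constructive set theory see \cite{L4}. What we add is the choice of spaces, above all the cofinite one, and the short verifications it allows.

Throughout, IZF$^-$ is the intuitionistic theory with Extensionality, Empty Set, Pairing, Union, Infinity (in the strong form: there is a least inductive set), Set Induction, full Separation, and Strong Collection. Thus IZF$^-$ + Subset Collection is CZF + full Separation. A relation $R\subseteq a\times b$ is \emph{total} if $\forall x\in a\,\exists y\in b\;xRy$. A set $C$ of total relations from $a$ to $b$ is \emph{full} if every total relation from $a$ to $b$ has a subset belonging to $C$. Over the other axioms of CZF, Subset Collection is equivalent to the sentence Fullness, which says that there is a full set for all $a$ and $b$ \cite[Proposition 2.2]{ac}. We always use it in this form.

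\section{Power Set does not follow from Subset Collection}

The construction will be used twice, so for now fix any topology on $\Q$ such that
\begin{quote}
$(*)$ every order automorphism of $\Q$ is a homeomorphism, and every nonempty open set is unbounded above.
\end{quote}
All intervals are intervals of rationals. An open set $U$ is \emph{settled at} $q\in\Q$ if $U=\emptyset$ or $(q,\infty)\subseteq U$. By recursion on rank, let $\M_q$ be the class of all sets of pairs $\langle x,U\rangle$ with $x\in\M_q$ and $U$ an open set settled at $q$. These classes increase with $q$. The universe of the model is
\[
\M=\bigcup_{q\in\Q}\M_q,
\]
and its members are called \emph{terms}. For a term $a$ and a point $t\in\Q$, put
\[
a(t)=\{x\mid \langle x,U\rangle\in a\text{ for some }U\ni t\}\subseteq\dom a .
\]
A set $D\subseteq\M_q$ gives a term $D^\bullet=D\times\{\Q\}$ in $\M_q$. In particular, each set $x$ has a canonical term $\hat x=\{\hat y\mid y\in x\}^\bullet$, which is in every $\M_q$.

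A sentence $\phi$ with terms as parameters has an open set $\val\phi$ as its value. We write $t\Vdash\phi$ for $t\in\val\phi$, and $W\Vdash\phi$ for $W\subseteq\val\phi$, and $\M\models\phi$ for $\val\phi=\Q$. The definition is the usual one. By recursion on rank, $\val{a=b}$ is the interior of the set of $t$ such that
\[
\forall x\in a(t)\,\exists y\in b(t)\;\;t\Vdash x=y
\quad\text{and}\quad
\forall y\in b(t)\,\exists x\in a(t)\;\;t\Vdash x=y .
\]
Next, $t\Vdash a\in b$ iff $t\Vdash a=y$ for some $y\in b(t)$. The connectives $\bot,\wedge,\vee$ are interpreted by $\emptyset,\cap,\cup$, and
\begin{gather*}
\val{\phi\rightarrow\psi}=\Int\bigl((\Q\setminus\val\phi)\cup\val\psi\bigr),\\
\val{\exists x\,\phi(x)}=\bigcup_{x\in\M}\val{\phi(x)},\qquad
\val{\forall x\,\phi(x)}=\Int\bigcap_{x\in\M}\val{\phi(x)} .
\end{gather*}
For each formula this defines, in ZF, a function of its parameters.

Like any topological interpretation, this one is sound for intuitionistic predicate logic. The equality axioms hold for the usual reasons. Reflexivity and symmetry follow by induction on rank. So does transitivity: by the inductive hypothesis, every point of the open set $\val{a=b}\cap\val{b=c}$ meets the displayed condition for $a$ and $c$. Substitution on either side of $\in$ then follows from transitivity and the definitions. Using substitution and the clause for $\in$, we get the following rules for bounded quantifiers, where $W$ is open:
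\begin{align}
t\Vdash\exists x\in a\;\phi(x)&\iff t\Vdash\phi(x)\text{ for some }x\in a(t),\label{ex}\\
W\Vdash\forall x\in a\;\phi(x)&\iff t\Vdash\phi(x)\text{ for all }t\in W\text{ and }x\in a(t).\label{all}
\end{align}
We will often use them without comment. Note also that $\val{\hat x=\hat y}=\emptyset$ when $x\neq y$, again by induction on rank.

\begin{lemma}\label{settle}
Let the parameters of $\phi$ and $\psi(y)$ be in $\M_q$.
\begin{enumerate}
\item[(a)] If some point forces $\phi$, then every $t>q$ does. That is, $\val\phi$ is settled at $q$.
\item[(b)] If $t\Vdash\exists y\,\psi(y)$, then $t\Vdash\psi(y)$ for some $y\in\M_{q+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
An order automorphism $\pi$ of $\Q$ acts on terms by $\pi a=\{\langle\pi x,\pi U\rangle\mid\langle x,U\rangle\in a\}$. It maps $\M_r$ onto $\M_{\pi r}$, and so permutes $\M$. Since it is a homeomorphism, induction on rank and then on the formula $\theta$ gives
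\[
t\Vdash\theta(a_1,\dots,a_n)\iff\pi t\Vdash\theta(\pi a_1,\dots,\pi a_n).
\]
Call $\pi$ a \emph{stretch} if it is the identity on $(-\infty,q]$ and has the form $t\mapsto q+c(t-q)$ on $(q,\infty)$, for a rational $c>0$. A stretch fixes every open set settled at $q$, hence every term in $\M_q$. Any point above $q$ can be sent to any other by a stretch.

(a) If $\val\phi$ is nonempty, it has a point above $q$ by $(*)$. It is invariant under stretches, so it contains all such points.

(b) Let $t\Vdash\psi(y)$, with $y\in\M_r$ and $r>q$. Choose a stretch $\pi$ such that $\pi r<q+1$ and, in case $t>q$, also $\pi r<t$. Then $\pi y\in\M_{\pi r}\subseteq\M_{q+1}$ and $\pi t\Vdash\psi(\pi y)$. If $t\leq q$, then $\pi t=t$ and we are done. Otherwise $t>\pi r>q$, and $t\Vdash\psi(\pi y)$ by (a), applied with $\pi r$ in place of $q$.
\end{proof}

\begin{lemma}\label{base}
$\M\models\mathrm{IZF}^-$.
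\end{lemma}

\begin{proof}
In each case take $q$ so that the given terms and parameters are in $\M_q$. The intersection of two open sets settled at $q$ is settled at $q$.

Extensionality: By (\ref{all}) and the atomic clauses, $\val{a\subseteq b\wedge b\subseteq a}=\val{a=b}$.

Empty Set and Pairing: Use $\hat 0$ and $\{a,b\}^\bullet$.

Union: The term $c=\{\langle y,U\cap U'\rangle\mid\langle x,U\rangle\in a,\ \langle y,U'\rangle\in x\}$ has $c(t)=\bigcup_{x\in a(t)}x(t)$. By (\ref{ex}) it is the union of $a$.

Set Induction: Let $W=\val{\forall a\,((\forall x\in a\;\phi(x))\rightarrow\phi(a))}$. If $W\Vdash\phi(x)$ for all $x\in\dom a$, then $W\Vdash\phi(a)$ by (\ref{all}). By induction on rank, $W\Vdash\phi(a)$ for every term $a$.

Infinity: The term $\widehat{n+1}$ is forced to be the successor of $\hat n$. So in $\M$ the members of $\hat\omega$ are exactly $0$ and the successors of members of $\hat\omega$. By Set Induction it is the least inductive set.

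Separation: Let $c=\{\langle x,U\cap\val{\phi(x)}\rangle\mid\langle x,U\rangle\in a\}$. By Lemma~\ref{settle}(a), $c\in\M_q$. Since $c(t)=\{x\in a(t)\mid t\Vdash\phi(x)\}$, we have $\val{z\in c}=\val{z\in a\wedge\phi(z)}$ for every term $z$.

Strong Collection: By Lemma~\ref{settle}(b) and Collection in ZF, there is a set $D\subseteq\M_{q+1}$ such that, whenever $x\in\dom a$ and $t\Vdash\exists y\,\phi(x,y)$, some $y\in D$ has $t\Vdash\phi(x,y)$. By (\ref{ex}) and (\ref{all}),
\[
\val{\forall x\in a\,\exists y\;\phi(x,y)}\subseteq\val{\forall x\in a\,\exists y\in D^\bullet\;\phi(x,y)} .
\]
Separation in $\M$ now gives the required set $\{y\in D^\bullet\mid\exists x\in a\;\phi(x,y)\}$.
\end{proof}

Write $(x,y)$ for the term $\{\{x\}^\bullet,\{x,y\}^\bullet\}^\bullet$, which is the ordered pair of $x$ and $y$ in $\M$, and write $xRy$ for $(x,y)\in R$. For $a,b\in\M_q$, let $\Rel_q(a,b)$ be the power set, taken in ZF, of
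\[
\{\langle(x,y),U\rangle\mid x\in\dom a,\ y\in\dom b,\ U\text{ open and settled at }q\}.
\]
It is a subset of $\M_q$, so $\Rel_q(a,b)^\bullet$ is a term.

Now take the open sets to be the upward closed subsets of $\Q$. This topology satisfies $(*)$; call the resulting model $\M^{\rm up}$. The clauses above become those of a Kripke model on the frame $(\Q,\leq)$.

\begin{theorem}\label{first}
$\M^{\rm up}\models\mathrm{IZF}^-$ + Subset Collection + $\neg$ Power Set. Indeed, $1$ has no power set in $\M^{\rm up}$.
\end{theorem}

\begin{proof}
Lemma~\ref{base} gives IZF$^-$.

Subset Collection: Let $a,b\in\M_q$, and suppose $t$ forces that $R$ is a total relation from $a$ to $b$. We find $S\in\Rel_{q+1}(a,b)$ which $[t,\infty)$ forces to be a total subrelation of $R$. This is enough, since Separation then extracts a full set from $\Rel_{q+1}(a,b)^\bullet$. Let $s=\max(t,q+1)$ and
\[
S=\bigl\{\langle(x,y),\ \val{xRy}\cup[q+1,\infty)\rangle\bigm| x\in\dom a,\ y\in\dom b,\ s\Vdash xRy\bigr\}.
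\]
Fix $u\geq t$. If $(x,y)\in S(u)$, then $s\Vdash xRy$, and either $u\Vdash xRy$ or $u\geq q+1$. In the latter case $u\geq s$, so $u\Vdash xRy$ anyway. Thus $[t,\infty)\Vdash S\subseteq R$.

For totality, let $x\in a(u)$ and put $v=\min(u,s)$. Either $v=u$ or $v>q$, so $x\in a(v)$. As $v\geq t$, there is $y\in b(v)$ with $v\Vdash xRy$. By upward closure, $y\in b(u)$ and both $s$ and $u$ force $xRy$. Hence $(x,y)\in S(u)$.

$\neg$ Power Set: Suppose $P\in\M_q$ and some point forces that every subset of $\hat1$ is in $P$. By Lemma~\ref{settle}(a), $q+1$ forces this. The term $x=\{\langle\hat0,[q+2,\infty)\rangle\}$ is everywhere a subset of $\hat 1$, so $q+1\Vdash x=y$ for some $y\in\dom P\subseteq\M_q$. Then $q+2\Vdash\hat0\in y$, and Lemma~\ref{settle}(a) gives $q+1\Vdash\hat0\in y$. So $q+1\Vdash\hat0\in x$, although $x(q+1)$ is empty. Therefore the assertion that $1$ has a power set has value $\emptyset$, and its negation has value $\Q$.
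\end{proof}

\section{Subset Collection does not follow from Exponentiation}

This time take the open sets to be $\emptyset$ and the cofinite subsets of $\Q$. Again $(*)$ holds; call the model $\M^{\rm cof}$. Exponentiation will hold because finitely many nonempty open sets always have a common point. Fullness will fail because $\Q$ is covered by the complements of any two distinct points, while no nonempty open set omits infinitely many points.

\begin{theorem}\label{second}
$\M^{\rm cof}\models\mathrm{IZF}^-$ + Exponentiation + $\neg$ Subset Collection. Indeed, in $\M^{\rm cof}$ there is no full set of relations from $\omega$ to $2$, or from $\omega$ to $\omega$.
\end{theorem}

\begin{proof}
Lemma~\ref{base} gives IZF$^-$.

Exponentiation: Let $a,b\in\M_q$, let $f$ be any term, and let $W$ be the value of ``$f$ is a function from $a$ to $b$''. Put
\[
g=\bigl\{\langle(x,y),\ \val{xfy}\cup(q,\infty)\rangle\bigm| x\in\dom a,\ y\in\dom b,\ \val{xfy}\neq\emptyset\bigr\}.
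\]
A superset of a cofinite set is open, so $g\in\Rel_q(a,b)$. We show that $W\Vdash f=g$. Then in the model $\Rel_q(a,b)^\bullet$ contains every function from $a$ to $b$, and Separation gives the set of these functions.

Fix $t\in W$. If $z\in f(t)$, then $t\Vdash z=(x,y)$ for some $x\in a(t)$ and $y\in b(t)$. So $t\Vdash xfy$, whence $(x,y)\in g(t)$ and $t\Vdash z\in g$. Thus $W\Vdash f\subseteq g$.

Conversely, let $(x,y)\in g(t)$. We must show $t\Vdash xfy$, which is immediate unless $t>q$. In that case, the cofinite sets $W$ and $\val{xfy}$ have a common point, which forces $x\in a$. By Lemma~\ref{settle}(a), $t\Vdash x\in a$. Hence $t\Vdash xfy'$ for some $y'\in b(t)$. The three cofinite sets $W$, $\val{xfy}$ and $\val{xfy'}$ also have a common point, and it forces $y=y'$ because $f$ is single-valued there. As $y,y'\in\M_q$, Lemma~\ref{settle}(a) gives $t\Vdash y=y'$. So $t\Vdash xfy$.

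$\neg$ Subset Collection: Let $C\in\M_q$. Take distinct points $t_{n,i}\in(q,q+1)$, for $n\in\omega$ and $i\in 2$, and let
\[
G=\bigl\{\langle(\hat n,\hat\imath),\ \Q\setminus\{t_{n,i}\}\rangle\bigm| n\in\omega,\ i\in 2\bigr\}\in\M_{q+1}.
\]
Since $(\hat n,\hat\imath)$ is the canonical term for $\langle n,i\rangle$, we have $\val{\hat nG\hat\imath}=\Q\setminus\{t_{n,i}\}$. No point equals both $t_{n,0}$ and $t_{n,1}$, so $G$ is everywhere a total relation from $\hat\omega$ to $\hat2$, and hence also from $\hat\omega$ to $\hat\omega$.

Suppose some point forces that $C$ is full, for either target. By (\ref{ex}) there is $S\in\dom C\subseteq\M_q$ for which
\[
W=\val{S\subseteq G\ \wedge\ \forall x\in\hat\omega\,\exists y\in\hat2\;xSy}
\]
is nonempty. Then $W$ is cofinite, so it contains both $t_{n,0}$ and $t_{n,1}$ for some $n$. By totality, $\val{\hat nS\hat\imath}\neq\emptyset$ for some $i\in2$. Since $t_{n,i}>q$, Lemma~\ref{settle}(a) gives $t_{n,i}\Vdash\hat nS\hat\imath$. Since $t_{n,i}\in W$, it follows that $t_{n,i}\Vdash\hat nG\hat\imath$, which is false. As $C$ was arbitrary, the assertion that a full set exists has value $\emptyset$, and its negation has value $\Q$.
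\end{proof}

By soundness, the theories in Theorems~\ref{first} and~\ref{second} are consistent if ZF is. In that case the completeness theorem supplies a Kripke model of the second theory as well.

\section{Reflection}

Lubarsky observed that in his first model the sentence
\[
\sigma:\qquad\neg\forall x\,\forall y\,(x=y\vee x\neq y)
\]
holds while its relativization to any set fails. Hence CZF + full Separation does not prove Reflection. His example works in $\M^{\rm up}$ too.

Given $t$, let $x=\{\langle\hat0,(t,\infty)\rangle\}$. Then $\val{x=\hat1}=(t,\infty)$ and $\val{x\neq\hat1}=\emptyset$, so $t$ does not force equality to be decidable. Thus $\val\sigma=\Q$. On the other hand, let $a\in\M_q$. For $x,y\in\dom a$, the set $\val{x=y}$ is empty or includes $(q,\infty)$, by Lemma~\ref{settle}(a). So
\[
(q,\infty)\Vdash\forall x\in a\,\forall y\in a\,(x=y\vee x\neq y).
\]
Every nonempty open set meets $(q,\infty)$, so the relativization of $\sigma$ to $a$ has value $\emptyset$.

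\end{document}
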